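\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cl}{cl}

\title{Bounded-Density Edge Deletion Beyond Constant Target Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Bounded-Density Edge Deletion} (BDED) asks for a minimum number of edges whose deletion from an $n$-vertex graph leaves no subgraph with more than $\tau$ edges per vertex. For constant~$\tau$, Bentert et al.\ proved that BDED is in P if $2\tau\in\N$ or $\tau<2/3$ and is NP-hard otherwise. They asked what happens when $\tau$ depends on~$n$. Writing $\delta$ for the distance from $\tau$ to the nearest half-integer, we prove the following.
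\begin{enumerate}
\item BDED is in P if $\tau<2/3$, if $\delta<1/(2n)$, or if $\tau\ge n\log\log n/\log n$. The last case follows from fixed-parameter tractability with respect to $n/\tau$.
\item BDED is NP-hard if $2/3\le\tau\le n^{1-\eps}$ and $\delta\ge n^{-1+\eps}$ for a constant $\eps>0$.
\end{enumerate}
Both exponents are best possible unless NP has subexponential algorithms. We also strengthen both sides of the dichotomy for constant $\tau=p/q$. All tractable cases reduce in linear time to the $f$-factor problem, for which an almost-linear-time algorithm was recently announced. All other cases are APX-hard, and for $\tau>1$ the optimal approximation ratio is $(1+o(1))\ln q$.
\end{abstract}

\section{Introduction}

The density of a graph is the ratio of its number of edges to its number of vertices. Flow computations find a densest subgraph in polynomial time~\cite{PQ82,Gol84}, but destroying all dense subgraphs is harder. In \textsc{Bounded-Density Edge Deletion} (BDED), introduced by Bazgan, Nichterlein, and Vazquez Alferez~\cite{BNV25}, one deletes as few edges as possible so that all remaining subgraphs have density at most a target~$\tau$. Bentert, Breitkopf, Froese, Herrmann, and Nichterlein~\cite{BBFHN26} classified all constant targets. The problem is in P if $2\tau\in\N$ or $\tau<2/3$, and it is NP-hard otherwise. For $\tau\in\N$ they obtained randomized almost-linear time.

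Densities range up to $(n-1)/2$, so constants form only a small part of the possible targets. Bentert et al.\ pose the case of targets depending on $n$ as an open direction and point out that their hardness results do not extend to it. Our main result treats this case. Throughout, $\delta$ is the distance from $\tau$ to the nearest element of $\frac12\N$, and a function $\tau(n)$ is assumed to be rational-valued and computable in time $n^{O(1)}$.

\begin{theorem}\label{thm:main}
Consider BDED with target $\tau=\tau(n)$.
\begin{enumerate}
\item[(i)] If for every large $n$ we have $\tau<2/3$, or $\delta<1/(2n)$, or $\tau\ge n\log\log n/\log n$, then the problem is solvable in polynomial time.
\item[(ii)] If there is a constant $\eps>0$ such that $2/3\le\tau\le n^{1-\eps}$ and $\delta\ge n^{-1+\eps}$ for every large~$n$, then the problem is NP-hard.
\item[(iii)] If $\tau\ge n^{1-o(1)}$, then the problem is solvable in time $2^{n^{o(1)}}$. Hence it is not NP-hard unless all of NP can be solved in such time.
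\end{enumerate}
\end{theorem}

Thus, for $\tau\ge2/3$ with $\tau=\Theta(n^{x})$ and $\delta=\Theta(n^{-y})$, the problem is in P if $x=1$ or $y>1$, and it is NP-hard if $x<1$ and $y<1$. In particular, half-integrality is not the only source of tractability. The target $\lfloor n/100\rfloor+1/3$ is easy, whereas $\lfloor n^{0.99}\rfloor+1/3$ is hard.

Theorem~\ref{thm:main} leaves out the critical window $1/(2n)\le\delta\le n^{-1+o(1)}$. Above a half-integer, and for targets up to about $\sqrt n$, we determine the threshold inside this window exactly. We do not classify the rest of the window.

\begin{theorem}\label{thm:window}
Let $\eps>0$ be constant, let $1\le\tau(n)\le n^{1/2-\eps}$ for large $n$, and let $a=a(n)$ be a half-integer with $a\le\tau\le a+1/4$. If $\lfloor\tau s\rfloor=\lfloor as\rfloor$ for all integers $1\le s\le n$, then BDED is solvable in polynomial time. If for every large $n$ this equality fails for some $s\le n$, then BDED is NP-hard.
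\end{theorem}

For example, for a fixed integer $a\ge1$, all targets in $[a,a+1/n)$ are easy and $a+1/n$ is hard. For constant targets we improve both halves of the dichotomy in~\cite{BBFHN26}. We call a problem APX-hard if it is NP-hard to approximate within some constant factor larger than one.

\begin{theorem}\label{thm:const}
Let $\tau=p/q$ be a constant in lowest terms.
\begin{enumerate}
\item[(i)] If $2\tau\in\N$ or $\tau<2/3$, then BDED is solvable in randomized time $(n+m)^{1+o(1)}$.
\item[(ii)] Otherwise, BDED is APX-hard and can be approximated within $1+\ln q$ in polynomial time. For $\tau>1$, it is NP-hard to approximate within $\ln q-O(\ln\ln q)$. For $\tau<1$, it can be approximated within~$2$.
\end{enumerate}
\end{theorem}

Part~(i) combines a linear-time reduction with the $f$-factor algorithm of a recent preprint by OpenAI~\cite{OAI26}. No other result of ours depends on that preprint. Some matching algorithm is unavoidable here: for each fixed $\tau\in\{1/2,3/2,\dots\}$, \textsc{Maximum Matching} reduces to BDED in linear time.

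The main technical contribution is the algorithm for large targets. A three-step random walk shows that the nearly tight density constraints of a feasible solution are organized around at most $2n/\tau$ \emph{cores}. We first move all deletions towards the cores. After that, a suboptimal solution can always be improved by a small exchange, which is described by one integer per core. For hardness, we construct gadgets for arbitrary targets and use Diophantine approximation to choose between two reductions. Targets slightly below a fraction with small denominator encode \textsc{Feedback Vertex Set}, and the other targets above one encode \textsc{Vertex Cover}.

\paragraph{Related Work.}
Bazgan et al.~\cite{BNV25} solved BDED on trees, on cliques, and for $1-1/n\le\tau\le1$. Our treatment of $\delta<1/(2n)$ extends the last result to all half-integers. Our reductions for $\tau>1$ follow the plan of Bentert et al.~\cite{BBFHN26}, in which one deletion in a vertex gadget pays for the excess of all adjacent edge gadgets. Cycles with evenly spread chords go back to the balanced graphs of Ruci\'nski and Vince~\cite{RV86}. The case $\tau<1$ is a connected partition problem, whose NP-hardness is classical~\cite{KH78,DF85}.

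For the vertex deletion variant, Chandrasekaran, Chekuri, and Kulkarni~\cite{CCK25} obtained tight logarithmic approximation bounds via \textsc{Submodular Cover} and \textsc{Set Cover}. Our greedy upper bound adapts their argument. Structural parameters for vertex deletion are studied in~\cite{RBHN26,MPP26}. Our results just below a fraction parallel the behavior of \textsc{Feedback Vertex Set}, which is solvable by matroid parity for maximum degree three~\cite{UKG88} and NP-hard for maximum degree four.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the results we cite. Section~\ref{sec:warm} handles half-integral targets, and Section~\ref{sec:alg} contains the remaining algorithms. All lower bounds are proved in Section~\ref{sec:hard}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Sparsity.}
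Input graphs $G=(V,E)$ are simple, with $n$ vertices and $m$ edges. They need not be connected, and isolated vertices count towards~$n$. We write $[s]=\{1,\dots,s\}$ and identify an edge with its set of endpoints. For $X\subseteq E$ and $S\subseteq V$, let $X[S]=\{e\in X\mid e\subseteq S\}$. The \emph{slack} of $S$ is
\[
\sigma_X(S)=\tau|S|-|X[S]|,
\]
and its \emph{excess} is $-\sigma_X(S)$. The set $X$ is \emph{$\tau$-sparse} if all slacks are non-negative. It is \emph{strictly $\tau$-sparse} if every nonempty vertex set has positive slack.

\begin{center}
\begin{tabular}{@{}lp{12cm}@{}}
\multicolumn{2}{@{}l}{\textsc{Bounded-Density Edge Deletion} (BDED)}\\
\textbf{Input:} & A graph $G=(V,E)$, a rational $\tau\ge0$, and an integer $k$.\\
\textbf{Question:} & Is $E\setminus F$ $\tau$-sparse for some $F\subseteq E$ with $|F|\le k$?
\end{tabular}
\end{center}

We denote the minimum size of $F$ by $\opt_\tau(G)$ and suppress polynomial factors in the encoding length of~$\tau$. The function $\sigma_X$ is submodular. Hence we can minimize it in polynomial time over all sets that contain some given vertices and avoid some others~\cite{Sch03}.

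\begin{observation}\label{obs:perturb}
Let $|\tau-p/q|<1/(qQ)$. In graphs with at most $Q$ vertices, being $\tau$-sparse is equivalent to being $p/q$-sparse if $\tau\ge p/q$, and to being strictly $p/q$-sparse if $\tau<p/q$.
\end{observation}
\begin{proof}
Slacks with respect to $p/q$ are multiples of $1/q$. Passing to $\tau$ changes them by less than $1/q$, in the direction of $\tau-p/q$.
\end{proof}

\paragraph{Orientations.}
A \emph{fractional orientation} $\phi$ splits each edge $uv$ into non-negative shares $\phi(uv)^u+\phi(uv)^v=1$. The \emph{load} of a vertex is the sum of its shares.

\begin{lemma}[\cite{Cha00,Hak65}]\label{lem:orient}
An edge set is $\tau$-sparse if and only if it has a fractional orientation with all loads at most~$\tau$. For $b\in\N$, a multigraph is $b$-sparse if and only if it has an orientation with all indegrees at most~$b$.
\end{lemma}

\paragraph{Known Algorithms.}
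An \emph{$f$-factor} is a spanning subgraph in which each vertex $v$ has degree~$f(v)$. We use the following results.
\begin{enumerate}
\item[(A1)] In a simple graph, one can find an $f$-factor or report that none exists in deterministic time $O(n+m^{3/2})$~\cite{Gab83}. One can also do so in randomized time $(n+m)^{1+o(1)}$ with success probability at least $2/3$~\cite{OAI26}.
\item[(A2)] Given a represented linear matroid whose ground set is partitioned into pairs, one can find a largest collection of pairs with independent union in polynomial time~\cite{Lov81}.
\item[(A3)] Let $g$ be a monotone submodular integer-valued function on the subsets of $E$ with $g(\emptyset)=0$ and $g(\{e\})\le q$ for all~$e$. The greedy algorithm approximates the smallest $F$ with $g(F)=g(E)$ within $1+\ln q$~\cite{Wol82}.
\end{enumerate}

\paragraph{Known Hard Problems.}
Our reductions start from the following results.
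\begin{enumerate}
\item[(H1)] \textsc{Vertex Cover} on cubic graphs is APX-hard~\cite{AK00}.
\item[(H2)] \textsc{Feedback Vertex Set} is NP-hard on graphs of maximum degree four~\cite{Spe83,Riz09}.
\item[(H3)] For large $q$, \textsc{Set Cover} with sets of size at most $q$ is NP-hard to approximate within $\ln q-O(\ln\ln q)$~\cite{Tre01}.
\item[(H4)] There are constants $B$ and $\gamma>0$ with the following property~\cite{Pet94}. For instances of \textsc{3-Dimensional Matching} with three classes of $\nu$ elements, each element lying in between one and $B$ triples, it is NP-hard to distinguish those with a perfect matching from those whose matchings have at most $(1-\gamma)\nu$ triples.
\item[(H5)] Deciding whether two given vertices are joined by a Hamiltonian path is NP-hard~\cite{GJ79}.
\end{enumerate}

\section{Warm Up: Half-Integral Target Density}\label{sec:warm}

Let $b=2\tau\in\N$. Doubling all edges and applying Lemma~\ref{lem:orient} gives the following criterion. A set $X$ is $\tau$-sparse if and only if each edge of $X$ can hand two tokens to its endpoints so that no vertex receives more than $b$ tokens. Both tokens may go to the same endpoint.

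\begin{theorem}\label{thm:half}
Given $G$, a half-integer $\tau$, and $\ell\in\N$, finding a $\tau$-sparse set of $\ell$ edges reduces in linear time to finding an $f$-factor in a simple graph.
\end{theorem}
\begin{proof}
Put $b_v=\min\{b,2\deg(v)\}$. If $\sum_v b_v<2\ell$, then there is no solution. Otherwise, build the following graph.
\begin{itemize}
\item Keep each $v\in V$ and set $f(v)=b_v$.
\item For each edge $e=uv$, add adjacent vertices $e',e''$ with $f(e')=f(e'')=1$. Join both to $u$ and to~$v$.
\item Add a vertex $z$ with $f(z)=\sum_v b_v-2\ell$. Join it to each $v\in V$ by $b_v$ paths of length three, whose new inner vertices have $f$-value~$1$.
\end{itemize}
Since $\sum_v b_v\le4m$, the graph has linear size. An $f$-factor either contains $e'e''$ or joins each of $e',e''$ to an endpoint of~$e$. In the second case we keep $e$ and read these two edges as its tokens. On each path of length three, the factor uses either the middle edge or both outer edges. Hence $v$ receives at most $b_v$ tokens, and the number of tokens is $\sum_v b_v-f(z)=2\ell$. Conversely, a token distribution for $\ell$ edges extends to an $f$-factor by using the paths to raise the degree of each $v$ to~$b_v$.
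\end{proof}

Subsets of sparse sets are sparse, so binary search over $\ell$ finds an optimum. We repeat each randomized call to (A1) $O(\log m)$ times. For $\tau<1/2$ all edges must be deleted, and every $\tau\in[1/2,2/3)$ is equivalent to $\tau=1/2$. This proves Theorem~\ref{thm:const}(i), even if $\tau$ is part of the input.

\section{Algorithmic Results}\label{sec:alg}

\subsection{Targets Close to a Half-Integer}

Suppose that $\delta<1/(2n)$, and let $a$ be the nearest half-integer. By Observation~\ref{obs:perturb}, the case $\tau\ge a$ is covered by Theorem~\ref{thm:half}, and the case $\tau<a$ is covered by the next theorem.

\begin{theorem}\label{thm:strict}
Given a half-integer $a>0$, a largest strictly $a$-sparse edge set can be found in polynomial time.
\end{theorem}
\begin{proof}
Let $b=2a$, where we may assume $b\le n$. We use a known decomposition (cf.~\cite{Whi88}): a multigraph is strictly $b$-sparse if and only if it is the union of a forest and a graph that can be oriented with indegrees at most $b-1$. Sufficiency follows by counting edges. For necessity, take an orientation with indegrees at most~$b$. The set $S$ of vertices not reachable from a vertex of indegree less than $b$ spans $b|S|$ edges, so it is empty. Hence a search forest grown from the vertices of indegree less than $b$ contains one arc into each other vertex. Removing this forest gives the decomposition.

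Now form the direct sum of the following matroids: a uniform matroid $T_{e,i}$ of rank one for each $e\in E$ and $i\in\{1,2\}$, a uniform matroid $C_v$ of rank at most $b-1$ for each $v\in V$, and a graphic matroid on~$V$. For each edge $e=uv$ we create seven pairs of new elements.
\begin{itemize}
\item The \emph{idle} pair has one element in $T_{e,1}$ and one in $T_{e,2}$.
\item For each $i\in\{1,2\}$ there are three \emph{active} pairs. Each has one element in $T_{e,i}$. The other element lies in $C_u$, lies in $C_v$, or is a copy of $uv$ in the graphic matroid, respectively.
\end{itemize}
A set is independent in $C_v$ if it has at most $b-1$ elements. The resulting matroid has an explicit linear representation.

An independent collection contains at most two pairs for each edge, and if it contains two, both are active. If it contains fewer, we can replace them by the idle pair. By the decomposition, $X$ can be the set of edges with two active pairs if and only if the doubling of $X$ is strictly $b$-sparse, that is, if and only if $X$ is strictly $a$-sparse. So the maximum number of pairs is $m+\max|X|$, and (A2) applies.
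\end{proof}

\subsection{Large Targets}

\begin{theorem}\label{thm:large}
Let $r=n/\tau$. Then BDED is solvable in time $2^{O(r^8)}+r^{O(r)}n^{O(1)}$. If $n\ge32r^4$, then the first term can be omitted.
\end{theorem}

If $r\le2$, then $E$ itself is $\tau$-sparse. If $n<32r^4$, then we try all edge sets. So assume $r>2$ and $n\ge32r^4$, and put
\[
\lambda=\lceil r^2\rceil,\qquad \theta=\lambda+1 .
\]
Since $\theta\le2r^2$, we have
\begin{equation}\label{eq:param}
16n\theta\le\tau^2 .
\end{equation}

We maintain a $\tau$-sparse set $X$ and write $\sigma=\sigma_X$. A vertex set $S$ is \emph{low} if $\sigma(S)<\theta$. If a vertex $v$ lies in some low set, then its \emph{closure} $\cl(v)$ is the intersection of all low sets containing~$v$. Closures can be computed by submodular minimization. There may be exponentially many low sets, but their intersections cannot become small.

\begin{lemma}\label{lem:walk}
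Every closure spans at least $\tau^2/2$ edges of~$X$.
\end{lemma}
\begin{proof}
Take a fractional orientation $\phi$ of $X$ with loads at most~$\tau$. Consider the random walk $v=u_0,u_1,\dots$ that moves from $u$ to $w$ with probability $\phi(uw)^u/\tau$ and stops with the remaining probability. Each transition has probability at most $1/\tau$. Hence $\Pr[u_i=w]\le1/\tau$ for all $w$ and all $i\ge1$, and this also holds conditioned on any history before step~$i$.

Let $S$ be a low set containing~$v$. For $u\in S$, let $\eta(u)$ be the probability that one step from $u$ \emph{escapes}, meaning that it stops or leaves~$S$. Then
\[
\sum_{u\in S}\eta(u)=|S|-|X[S]|/\tau=\sigma(S)/\tau<\theta/\tau .
\]
So the first escape happens in step~$1$ with probability at most $\theta/\tau$, and in any given later step with probability at most $\theta/\tau^2$. This has two consequences. First, the walk stops within three steps with probability at most $\theta/\tau+2\theta/\tau^2\le3n\theta/\tau^2$. Second, for $w\notin S$ and $i\in\{2,3\}$, conditioning on the step of the first escape gives
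\[
\Pr[u_i=w]\le\frac{\theta}{\tau}\cdot\frac1\tau+(i-1)\frac{\theta}{\tau^2}=\frac{i\theta}{\tau^2}.
\]
Each $w\notin\cl(v)$ is missed by some low set containing $v$, so this bound holds for every such~$w$. By a union bound and~\eqref{eq:param}, with probability at least $1-8n\theta/\tau^2\ge1/2$ the walk makes three steps and $u_2,u_3\in\cl(v)$. A fixed edge $xy\in X$ is traversed in the third step with probability at most $(\phi(xy)^x+\phi(xy)^y)/\tau^2=1/\tau^2$. The claim follows.
\end{proof}

The inclusion-minimal closures $K_1,\dots,K_\ell$ are the \emph{cores}. If $u\in\cl(v)$, then $\cl(u)\subseteq\cl(v)$. Thus a core is the closure of each of its vertices, and distinct cores are disjoint. Since $|X|\le\tau n$, Lemma~\ref{lem:walk} gives $\ell\le2r$. By~\eqref{eq:param}, each core spans at least $\lambda$ edges of~$X$.

Suppose that $X\ne E$ and that no single edge can be added to~$X$. Then each edge of $E\setminus X$ lies in a set of slack less than one, so there is a core. Assign to each edge of $G$ a core as its \emph{home}, as follows. If some endpoint lies in a low set, choose a core inside the closure of that endpoint. Otherwise choose any core. Then every low set containing an edge also contains its home.

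We call $X$ \emph{stable} if no single edge can be added to it and the following converse holds: for each $f\in E\setminus X$, every set $S$ with $\sigma(S)<\lambda$ that contains the home of $f$ also contains~$f$.

\begin{lemma}\label{lem:stabilize}
Given a $\tau$-sparse set $X\neq E$, one can find in polynomial time either a larger $\tau$-sparse set or a stable $\tau$-sparse set of the same size.
\end{lemma}
\begin{proof}
If an edge can be added, we are done. Otherwise compute cores and homes. Suppose that stability fails for $f$ and~$S_0$. Pick an edge $e\in X$ inside the home of $f$, replace $e$ by $f$, and repeat.

The swap lowers $\sigma(S)$ only if $f\subseteq S$ and $e\not\subseteq S$. Such a set is not low, so its new slack is at least $\theta-1=\lambda$. Thus $X$ stays $\tau$-sparse, and $\min\{\sigma(S),\lambda\}$ does not decrease for any~$S$. Consequently none of the values
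\[
\mu(e,f)=\min\bigl(\{\lambda\}\cup\{\sigma(S)\mid e\subseteq S,\ f\not\subseteq S\}\bigr),\qquad e,f\in E,
\]
ever decreases. For the swapped pair, $S_0$ shows that $\mu(e,f)<\lambda$ before the swap, and the swap raises $\mu(e,f)$ by one or up to~$\lambda$. Each pair is therefore swapped at most $\lambda$ times, and there are at most $\lambda m^2$ swaps.
\end{proof}

For $d\in\Z^\ell$, a \emph{$d$-exchange} adds $d_i$ edges of $E\setminus X$ with home $K_i$ whenever $d_i>0$, and removes $|d_i|$ edges of $X[K_i]$ whenever $d_i<0$.

\begin{lemma}\label{lem:exchange}
Let $X$ be stable but not of maximum size. Then there is $d\in\{-\lambda,\dots,\lambda\}^\ell$ with $\sum_i d_i=1$ such that a $d$-exchange exists and every $d$-exchange yields a $\tau$-sparse set.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the family generated by the sets of slack less than $\lambda$ under unions and intersections. Every $S\in\mathcal L$ has the following properties.
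\begin{enumerate}
\item[(a)] If $v\in S$, then $v$ lies in a low set and $\cl(v)\subseteq S$. In particular, $S$ contains every core that it meets, and it contains the home of every edge inside~$S$.
\item[(b)] If $S$ contains the home of $f\in E\setminus X$, then $f\subseteq S$.
\end{enumerate}
Indeed, both properties hold for the generators and are preserved by unions and intersections. For (b) and unions, we use that by (a) a core inside $S\cup T$ lies inside $S$ or inside~$T$. For $d\in\Z^\ell$ define
\[
\gamma_d(S)=\sigma(S)-\sum_{i:\,K_i\subseteq S}d_i .
\]
By (a), the sum is modular on $\mathcal L$, so $\gamma_d$ is submodular on~$\mathcal L$. Call $d$ \emph{admissible} if $\sum_i d_i\ge1$, each $d_i$ is at most the number of edges of $E\setminus X$ with home $K_i$, and $\gamma_d\ge0$ on~$\mathcal L$.

An admissible vector exists. Let $Y$ be $\tau$-sparse with $|Y|>|X|$. Let $d_i$ be the number of edges of $Y\setminus X$ with home $K_i$ minus the number of edges of $X\setminus Y$ with home~$K_i$. For $S\in\mathcal L$, properties (a) and (b) give
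\[
0\le\sigma_Y(S)=\sigma(S)-|(Y\setminus X)[S]|+|(X\setminus Y)[S]|\le\gamma_d(S).
\]

Now choose an admissible $d$ minimizing $\sum_i|d_i|$. Let $I^+$ and $I^-$ be the index sets of its positive and negative entries. We have $\sum_i d_i=1$, since otherwise a positive entry could be lowered. For $i\in I^+$ and $j\in I^-$, lowering $d_i$ by one and raising $d_j$ by one must destroy admissibility. Hence there is $S_{ij}\in\mathcal L$ with
\[
K_j\subseteq S_{ij},\qquad K_i\not\subseteq S_{ij},\qquad \gamma_d(S_{ij})<1 .
\]
Put $S_j=\bigcap_{i\in I^+}S_{ij}$. Submodularity and non-negativity give $\gamma_d(S\cap T)\le\gamma_d(S)+\gamma_d(T)$ on $\mathcal L$, so $\gamma_d(S_j)<|I^+|$. On the other hand, $S_j$ contains $K_j$ and no core with a positive entry, so $\gamma_d(S_j)\ge|d_j|$. Thus $|d_j|\le|I^+|-1$, and
\[
\sum_{i\in I^+}d_i=1+\sum_{j\in I^-}|d_j|\le\max\{1,\ |I^+|\,|I^-|\}\le\max\{1,\ell^2/4\}\le\lambda .
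\]
All entries therefore lie in $[-\lambda,\lambda]$, and enough edges are available for a $d$-exchange.

Any $d$-exchange adds at most $\lambda$ edges, so sets with $\sigma(S)\ge\lambda$ keep a non-negative slack. Every other set $S$ belongs to~$\mathcal L$. By (a), each added edge inside $S$ has its home in $S$. Each edge removed from a core inside $S$ lies inside~$S$. Hence the new slack is at least $\gamma_d(S)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Start with $X=\emptyset$ and repeat the following while $X\ne E$. Apply Lemma~\ref{lem:stabilize}. If it returns a stable set, enumerate the at most $(2\lambda+1)^{2r}=r^{O(r)}$ vectors $d\in\{-\lambda,\dots,\lambda\}^\ell$ with sum one. For each of them, test one $d$-exchange if there is any. If some test yields a $\tau$-sparse set, continue with that set. Otherwise $X$ is optimal by Lemma~\ref{lem:exchange}. Every round but the last increases $|X|$, so there are at most $m+1$ rounds.
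\end{proof}

For $r\le\log n/\log\log n$ the running time is polynomial, and for $r=n^{o(1)}$ it is $2^{n^{o(1)}}$. Together with Theorems~\ref{thm:half} and~\ref{thm:strict}, this proves parts (i) and (iii) of Theorem~\ref{thm:main}.

\subsection{Approximation}

\begin{theorem}\label{thm:approx}
For $\tau=p/q$, BDED can be approximated within $1+\ln q$ in polynomial time. For $\tau<1$, it can also be approximated within~$2$.
\end{theorem}
\begin{proof}
Let $D(X)=\max_{S\subseteq V}(|X[S]|-\tau|S|)\ge0$. Checking each edge separately shows that
\[
|X[S]|+|Y[T]|\le|(X\cup Y)[S\cup T]|+|(X\cap Y)[S\cap T]| ,
\]
so $D$ is supermodular. Hence $g(F)=q\,(D(E)-D(E\setminus F))$ is monotone, submodular, and integer-valued, with $g(\emptyset)=0$ and $g(\{e\})\le q$. Moreover, $g(F)=g(E)$ holds exactly if $E\setminus F$ is $\tau$-sparse. Now apply (A3).

For $\tau<1$, every sparse set is a forest. So deleting all edges outside a maximal forest $T$ costs at most $\opt_\tau(G)$. We then solve $T$ optimally, which takes polynomial time~\cite{BNV25} and costs $\opt_\tau(T)\le\opt_\tau(G)$.
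\end{proof}

\section{NP-hardness Results}\label{sec:hard}

When $\tau$ depends on $n$, a reduction must fit into $n$ vertices. We therefore keep track of the size of all gadgets in terms of $\tau$ and~$1/\delta$.

\paragraph{Case $\tau<1$.}
Let $2/3\le\tau<1$ and $h=\lfloor1/(1-\tau)\rfloor$, so that $3\le h\le1/\delta$. The $\tau$-sparse sets are the forests whose trees have at most $h$ vertices~\cite{BNV25}. Hence $\opt_\tau(G)=m-n+\pi$, where $\pi$ is the minimum number of parts in a partition of $V$ into connected sets of size at most~$h$.

\begin{lemma}\label{lem:below}
Let $\mathcal T$ be the set of triples of an instance as in (H4). One can construct a graph with $O(h\nu)$ vertices and edges with the following properties. If there is a perfect matching, then $\pi=\nu+3|\mathcal T|$. In general, $\pi=\nu+3|\mathcal T|+j$ for some $j\ge0$, and there is a matching of at least $\nu-Bh^2j$ triples.
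\end{lemma}
\begin{proof}
We use a gadget in the style of~\cite{KH78,DF85}. A vertex of \emph{weight} $w$ stands for a vertex together with $w-1$ pendant leaves. Put $(w_1,w_2,w_3)=(h-2,1,1)$. Each element of the $i$th class becomes a vertex of weight~$w_i$. For each triple $(x_1,x_2,x_3)$, add a path $c_1c_2c_3$ in which $c_i$ has weight~$w_i$. For each $i$, also add a vertex $y_i$ of weight $h-w_i$ adjacent to $c_i$ and~$x_i$.

The graph has $h(\nu+3|\mathcal T|)$ vertices, so $j\ge0$. A perfect matching gives $j=0$: use the parts $\{c_1,c_2,c_3\}$ and $\{x_i,y_i\}$ for its triples, and the parts $\{c_i,y_i\}$ for all other triples.

Conversely, in an optimal partition at most $hj$ parts have fewer than $h$ vertices. Call a triple \emph{spoiled} if one of these parts meets its gadget or its elements, including their leaves. At most $Bh^2j$ triples are spoiled. In an unspoiled triple no leaf is separated from its neighbor, since it would form a part by itself. So the part of $y_i$ is $\{c_i,y_i\}$ or $\{x_i,y_i\}$. The remaining vertices $c_i$ reach weight $h$ only if all three remain. Thus either all three vertices $y_i$ take their elements, in which case we select the triple, or none does. The selected triples are disjoint. An element that lies in no spoiled triple shares its part with an adjacent $y_i$ and is therefore covered. This leaves at most $Bh^2j$ elements of the first class uncovered.
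\end{proof}

\paragraph{Case $\tau>1$.}
For an integer $i\ge0$ put $t_i=\lceil\tau i\rceil-\tau i\in[0,1)$. For $i\ge1$ put
\[
d_i=\lceil\tau i\rceil-\lceil\tau(i-1)\rceil=\tau+t_i-t_{i-1},
\]
so that $1\le d_i\le\lceil\tau\rceil$. For $s>2\lceil\tau\rceil$, the \emph{ring} $R(s)$ has vertex set $[s]$ and the edges $\{i,i+j\}$ for $1\le j\le d_i$, with vertices taken modulo~$s$. It is a simple graph with $\lceil\tau s\rceil$ edges. The edges with $j=1$ form a cycle, and $\{s,1\}$ is its \emph{closing edge}. The edges with $j\ge2$ are \emph{chords}, and $i$ is their \emph{owner}. There are at least $(\tau-1)s$ chords, and vertex~$1$ owns at least one.

For $S\subseteq[s]$ define
\[
w(S)=\#\{\text{cycle edges inside }S\}+\#\{\text{chords with owner in }S\}-\tau|S| .
\]
Let $w_0(S)$ be the same quantity without counting the closing edge. The value $w(S)$ bounds the excess of $S$ from above, wherever the other ends of the chords are attached. A chord is \emph{free} if $w(S)\le0$ for every $S$ that avoids its owner.

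\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item[(a)] We have $w_0(S)<0$ for all $S\ne\emptyset$.
\item[(b)] We have $w([s])=t_s$, and $w(S)<t_s$ for all nonempty proper subsets~$S$.
\item[(c)] All chords owned by vertex~$1$ or by the largest owner are free. In particular, if there are two chords, then there are two free chords.
\item[(d)] If $\tau=p/q$ and $t_s=1/q$, then all chords are free.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $S$ into maximal intervals of~$[s]$. An interval $\{i+1,\dots,j\}$ contributes
\[
d_{i+1}+\dots+d_j-1-\tau(j-i)=t_j-t_i-1<0
\]
to $w_0(S)$, which proves~(a). We have $w(S)=w_0(S)+1$ if $1,s\in S$, and $w(S)=w_0(S)$ otherwise. If a proper subset contains $1$ and $s$, then its last interval contributes at most $t_s-1$ and its first interval contributes a negative amount. This gives~(b).

If $S$ avoids $1$ or $s$, then $w(S)\le0$ by~(a). Suppose that $S$ contains $s$ but avoids the largest owner. Then its last interval owns no chord. If this interval has $\ell$ vertices, it contributes $\ell-1-\tau\ell<-1$, so $w(S)<0$. This proves~(c). Finally, (d) follows from (b), because $w(S)$ is a multiple of~$1/q$.
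\end{proof}

We now encode a set system $\mathcal C$ in which each element $u$ lies in $f_u\ge1$ sets. The construction has two parameters $\alpha\in[0,1)$ and $\beta\in(0,1)$.
\begin{itemize}
\item For each set we create a \emph{set gadget}. It is a ring $R(s)$ with $\tau s-\lfloor\tau s\rfloor=\alpha$, from which the closing edge is removed if $\alpha>0$. The whole gadget has excess~$-\alpha$. Vertex~$1$ is its \emph{port}, and the chord $\{1,3\}$ is its \emph{switch}.
\item For each element $u$ we create an \emph{element gadget}. It is a ring $R(s_u)$ with $t_{s_u}=\beta$ and at least $f_u$ free chords. Choose $f_u$ free chords, including one owned by vertex~$1$. Move their non-owner ends to the ports of the $f_u$ sets containing $u$, one chord for each port. These edges still belong to the element gadget.
\end{itemize}
Call the resulting simple graph $G_{\mathcal C}$. The excess of a vertex set $S$ is a sum of one \emph{contribution} for each gadget, namely the number of its edges inside $S$ minus $\tau$ times the number of its vertices in~$S$.

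\begin{lemma}\label{lem:account}
Delete from $G_{\mathcal C}$ the switches of the sets in some $\mathcal D\subseteq\mathcal C$. Let $S$ be a vertex set, and let $\mathcal P$ consist of the sets whose ports lie in~$S$.
\begin{enumerate}
\item[(a)] A set gadget contributes at most $-1$ if its set is in $\mathcal D\cap\mathcal P$, and at most $0$ otherwise. These bounds are strict if $\alpha>0$ and the gadget meets~$S$.
\item[(b)] An element gadget contributes at most $\beta$ if all sets containing its element are in $\mathcal P$, and at most $0$ otherwise. If $\mathcal P=\emptyset$ and the gadget meets $S$, then its contribution is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate $w$ and $w_0$ on the part of $S$ in the gadget. An intact set gadget contributes at most $w\le0$ if $\alpha=0$, and at most $w_0$ if $\alpha>0$. If the port is in $S$, then these bounds count the switch, so its deletion lowers them by one. Lemma~\ref{lem:ring} now gives~(a).

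An element gadget contributes at most $w\le\beta$. Consider a moved chord whose port is not in~$S$. If its owner is not in $S$, then $w\le0$ since the chord is free. If its owner is in $S$, then $w$ counts an edge that is not inside $S$, and the contribution is at most $\beta-1<0$. For $\mathcal P=\emptyset$, apply this to the moved chord of vertex~$1$. If this vertex is not in $S$, then $w=w_0<0$.
\end{proof}

Conversely, an edge set $F$ defines a family $\mathcal D(F)$ of at most $|F|$ sets. For an edge of a set gadget we take that set, and for an edge of an element gadget we take any set containing that element.

\begin{lemma}\label{lem:cover}
Suppose that every set has at most $1/\beta$ elements and that $f_u\alpha<\beta$ for all~$u$. Then $\opt_\tau(G_{\mathcal C})$ is the minimum size of a set cover, and $\mathcal D(F)$ is a cover for every solution~$F$.
\end{lemma}
\begin{proof}
Delete the switches of a cover $\mathcal D$ and apply Lemma~\ref{lem:account}. Each element with a positive contribution lies in a set of $\mathcal D\cap\mathcal P$. Such a set contributes at most $-1$, and its elements together contribute at most~$1$. Hence no vertex set has positive excess.

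If $\mathcal D(F)$ does not cover $u$, then $F$ avoids the gadget of $u$ and the gadgets of all sets containing~$u$. Their union has excess $\beta-f_u\alpha>0$, so $F$ is not a solution.
\end{proof}

Just below a fraction with small denominator, every small gadget has a substantial slack or a positive excess, so Lemma~\ref{lem:cover} is of no use. The next lemma covers this situation. We regard a graph $H$ as a set system whose elements are the edges and whose sets are the vertices.

\begin{lemma}\label{lem:fvs}
Let $\tau=p/q>1$ with $q\ge3$, let $\alpha=\beta=1/q$, and let $H$ have maximum degree at most four. The minimum number of edge deletions that make $G_H$ strictly $\tau$-sparse equals the minimum size of a feedback vertex set of~$H$.
\end{lemma}
\begin{proof}
If $H-\mathcal D(F)$ contains a cycle, then $F$ avoids the gadgets of all its vertices and edges. Their union has excess zero, so $G_H-F$ is not strictly sparse.

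Conversely, delete the switches of a feedback vertex set $\mathcal D$, and let $S\ne\emptyset$. If $\mathcal P=\emptyset$, then every gadget meeting $S$ has a negative contribution. Otherwise put $j=|\mathcal P\cap\mathcal D|$. All contributions are multiples of $1/q$, so by Lemma~\ref{lem:account} the excess of $S$ is at most
\[
\bigl(|E(H[\mathcal P])|-|\mathcal P|-qj\bigr)/q .
\]
If $\mathcal P\not\subseteq\mathcal D$, then $\mathcal P\setminus\mathcal D$ induces a nonempty forest, and $|E(H[\mathcal P])|\le|\mathcal P|-j-1+4j$. If $\mathcal P\subseteq\mathcal D$, then $|E(H[\mathcal P])|\le2j$ and $j=|\mathcal P|\ge1$. In both cases the excess is negative, since $q\ge3$.
\end{proof}

For $\tau=p/q>1$ in lowest terms with $q\ge2$, suitable rings are easy to find. Among any $q$ consecutive integers $s$, the value $\tau s$ takes every multiple of $1/q$ modulo one. Moreover, $R(s)$ has at least $s/q$ chords. By Lemma~\ref{lem:ring}(d), we can thus realize $\alpha\in\{0,1/q\}$ and $\beta=1/q$ with
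\begin{equation}\label{eq:size}
s\le2\lceil\tau\rceil+q\qquad\text{and}\qquad s_u\le2\lceil\tau\rceil+q(f_u+1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:const}(ii)]
The algorithms are given by Theorem~\ref{thm:approx}. For $2/3\le\tau<1$, the graph of Lemma~\ref{lem:below} has $O(\nu)$ edges, and the two cases of (H4) give $j=0$ and $j\ge\gamma\nu/(Bh^2)$. This proves APX-hardness. For $\tau>1$, apply Lemma~\ref{lem:cover} with $\alpha=0$ and $\beta=1/q$. It reduces \textsc{Set Cover} with sets of size at most $q$ to BDED and preserves the optimum. As $q\ge3$, the claims follow from (H1) and~(H3).
\end{proof}

For $q=2$ and fixed $\tau$, the same construction is a linear-time reduction from \textsc{Minimum Edge Cover}. Picking one edge from each component of a minimum edge cover gives a maximum matching. This is the reduction from \textsc{Maximum Matching} mentioned in the introduction; for $\tau=1/2$ the two problems coincide.

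We now turn to arbitrary targets. Given a Boolean formula, use (H1), (H2), (H4), and (H5) to compute an equivalent instance of each of these four problems. Let $N$ bound their sizes, so that $N$ is polynomial in the length of the formula.

\begin{lemma}\label{lem:all}
Let $\tau\ge2/3$ with $\delta>0$, and put $M=\max\{\tau,1/\delta\}$. In time polynomial in $N$ and $M$, one can compute an instance of BDED with target $\tau$ that has $O(N^2M)$ vertices and is equivalent to the formula. The implied constant is absolute.
\end{lemma}
\begin{proof}
For $\tau<1$ use Lemma~\ref{lem:below}. Let $\tau>1$ and $Q=\lceil300NM\rceil$. By Dirichlet's approximation theorem there are coprime integers $p,q$ with
\[
1\le q\le Q\qquad\text{and}\qquad|\tau-p/q|<\frac1{qQ},
\]
and we find them by trying all~$q$. Since $1/Q<\delta\le\tau-1$, we have $q\ge3$ and $p/q>1$.

Suppose first that $q\le30$. We build the gadgets for the target~$p/q$. If $\tau\ge p/q$, apply Lemma~\ref{lem:cover} with $\alpha=0$ and $\beta=1/q$ to the cubic \textsc{Vertex Cover} instance. If $\tau<p/q$, apply Lemma~\ref{lem:fvs} to the \textsc{Feedback Vertex Set} instance. There are at most $3N$ gadgets, and by~\eqref{eq:size} each has at most $100\tau$ vertices. So the graph has at most $Q$ vertices, and Observation~\ref{obs:perturb} shows that the reduction is correct for~$\tau$.

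Suppose now that $q>30$. We build the gadgets for $\tau$ itself. Let $s_1$ be the least integer larger than $2\lceil\tau\rceil+2/\delta$. For $0\le j<q$, the number $\tau(s_1+j)$ differs from $\tau s_1+jp/q$ by less than $1/Q\le1/q$. The latter $q$ numbers are equally spaced modulo one. As $3/q<1/10$, the numbers $\tau(s_1+j)$ meet every open interval of length $1/10$ modulo one. We can therefore choose ring sizes in $[s_1,s_1+q)$ with
\[
0<\alpha<1/10\qquad\text{and}\qquad1/5<\beta<3/10 .
\]
Each ring has at least $(\tau-1)s_1>2$ chords, hence two free chords by Lemma~\ref{lem:ring}(c). Since $2\alpha<\beta$ and $3\beta<1$, Lemma~\ref{lem:cover} applies to the cubic \textsc{Vertex Cover} instance. The graph consists of $O(N)$ gadgets with $O(Q)$ vertices each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $n=N^{O(1)}$ with $n^\eps\ge CN^2$ for a sufficiently large constant $C$, and compute $\tau=\tau(n)$. Then $M\le n^{1-\eps}$, so the instance of Lemma~\ref{lem:all} has at most $n$ vertices. Add isolated vertices until it has exactly~$n$.
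\end{proof}

\paragraph{Case $\tau$ just above a half-integer.}
In the critical window, $1/\delta$ is too large for Lemma~\ref{lem:all}. Instead we use a single vertex set that is allowed one more edge than at the half-integer. Collecting this extra edge forces a Hamiltonian path.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
If $\lfloor\tau s\rfloor=\lfloor as\rfloor$ for all $s\le n$, then the targets $\tau$ and $a$ are equivalent and Theorem~\ref{thm:half} applies. For hardness, choose $n$ as in the previous proof, and let $s_0\le n$ be the least positive integer with $\lfloor\tau s_0\rfloor>\lfloor as_0\rfloor$. Then $\delta=\tau-a\ge1/(2s_0)$. If $s_0\le n^{1-\eps}$, then $M\le2n^{1-\eps}$ and we use Lemma~\ref{lem:all}. So assume $s_0>n^{1-\eps}\ge Ca^2N^2$. We construct a graph with exactly $s_0$ vertices and pad it with isolated vertices afterwards.

Let $d=\lfloor a\rfloor+1\ge2$ and $\omega=d-a\in\{1/2,1\}$. If $\omega=1/2$, then $s_0$ is odd. Indeed, an even $s_0$ would satisfy $\delta s_0\ge1$, hence $\delta(s_0-1)\ge1/2$, contradicting minimality. In both cases $\lfloor as_0\rfloor+1=as_0+\omega$. In this proof, excess is measured with respect to~$a$. By the choice of $s_0$, an edge set of size $as_0+\omega$ on $s_0$ vertices is $\tau$-sparse if and only if every proper vertex subset has excess at most zero.

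Let $H$ be the \textsc{Hamiltonian Path} instance, with $\nu$ vertices and terminals $x\ne y$. A \emph{connector} is a new vertex of degree~$d$. Together with its edges, it adds $\omega$ to the excess. Extend $H$ as follows.
\begin{itemize}
\item Add vertices $z_1,\dots,z_c$, indexed cyclically, where $c>d$. For each $i$, add $a/\omega$ connectors adjacent to $z_i,\dots,z_{i+d-1}$. These vertices and connectors form the \emph{anchor}, which has excess zero.
\item Give each $v\in V(H)$ exactly $(a-1+\xi_v)/\omega$ connectors adjacent to $v,z_1,\dots,z_{d-1}$. Here $\xi_x=1$, $\xi_y=\omega$, and $\xi_v=0$ otherwise.
\end{itemize}
The graph has $(cd+\nu(d-1)+1)/\omega+1$ vertices. Before the construction, we may append a path of fewer than $d$ vertices to $y$ and make its end the new terminal. This lets us choose $\nu$ modulo $d$ so that the vertex count equals $s_0$ for an integer $c$, and $c>d$ because $s_0\ge Ca^2N^2$. Without the edges of $H$, the graph has excess $-\nu+1+\omega$. We set $k=|E(H)|-(\nu-1)$, so the task is to keep $as_0+\omega$ edges.

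``$\Rightarrow$'': Keep a Hamiltonian $x$--$y$ path and all connector edges. Let $S$ be an inclusion-minimal set of positive excess. We show that $S$ contains all vertices. By minimality, each vertex of $S$ has more than $a$ neighbors in $S$, so each connector in $S$ has all its neighbors in~$S$. The anchor then contributes at most zero, with equality only if it is disjoint from $S$ or contained in~$S$. The remaining contribution is at most $\sum_{v\in S\cap V(H)}\xi_v$ minus the number of subpaths induced by $S\cap V(H)$. This contribution is at most $\omega$, and it is positive only if $S$ contains $V(H)$ and all connectors of these vertices. All contributions are multiples of~$\omega$. Hence $S$ contains $V(H)$ and its connectors, thus also $z_1$, and thus the whole anchor.

``$\Leftarrow$'': Let $X$ be $\tau$-sparse with exactly $as_0+\omega$ edges. Removing any vertex must lower the excess from $\omega$ to at most zero, so every vertex has degree at least $d$ in~$X$. Therefore $X$ contains all connector edges and exactly $\nu-1$ edges of~$H$. Let $g_v$ be the degree of $v\in V(H)$ in $X\cap E(H)$. Removing $v$ with its connectors lowers the excess by $g_v-1+\xi_v$, which must be at least~$\omega$. So $g_x,g_y\ge1$, and $g_v\ge2$ for all other~$v$. These degrees sum to $2\nu-2$, so $X\cap E(H)$ consists of an $x$--$y$ path and disjoint cycles. The path, the connectors of its vertices, and the anchor together have excess~$\omega$. They must contain all vertices, so the path is Hamiltonian.
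\end{proof}

\section{Conclusion}\label{sec:concl}

For targets depending on $n$, the complexity of BDED is governed by the two quantities $n/\tau$ and~$n\delta$. For $\tau\ge2/3$, the problem is NP-hard when both grow polynomially. It is in P when the first is bounded or the second is below~$1/2$.

Our classification is not complete in the window $1/2\le n\delta\le n^{o(1)}$. We have left open the part of this window below a half-integer, as well as the part above a half-integer for $n^{1/2-o(1)}\le\tau\le n^{1-\eps}$. The reduction for Theorem~\ref{thm:window} cannot reach the latter range, because its anchor has $\Omega(\tau^2)$ vertices. For constant $\tau=p/q>1$, we showed that BDED is at least as hard to approximate as \textsc{Set Cover} with sets of size at most~$q$. It would be interesting to know whether the two problems have exactly the same approximation threshold for every~$q$.

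\end{document}
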